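\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the characterization of superreflexivity
in terms of word hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Ostrovskii proved that every word
hyperbolic group admits a bilipschitz embedding into every
nonsuperreflexive Banach space, and that it admits none into a
superreflexive space unless it is virtually cyclic. We give a short
direct proof. The embedding is defined by one formula, in terms of
a coloring of the group and James sequences. We use neither the
boundary of the group, nor theorems on embeddings into products of
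trees, nor finite determination of embeddability, nor free
subgroups.
\medskip

{\small\noindent{\bf Keywords:} bilipschitz embedding; James
sequence; superreflexivity; word hyperbolic group}

\section{Introduction}

By the work of James \cite{Jam72a,Jam72b} and Enflo \cite{Enf72},
the {\it superreflexive} Banach spaces are those which can be
renormed to be uniformly convex, and all other Banach spaces contain
the following configurations. (We regard all Banach spaces as real.)

\begin{theorem}[{James; see also \cite[Theorem 1.2]{Bau07}}]
\label{T:James}
If $X$ is not superreflexive, then for every $n$ there are
$v_1,\dots,v_n\in X$ and $f_1,\dots,f_n\in X^*$, all of norm at most
$1$, such that $f_s(v_t)=\frac12$ for $s\le t$ and $f_s(v_t)=0$ for
$s>t$.
\end{theorem}

We call $v_1,\dots,v_n$ a {\it James sequence}. Bourgain
\cite{Bou86} used such sequences to embed all finite binary trees
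into any nonsuperreflexive space with uniformly bounded distortions,
and showed that this is impossible in a superreflexive space.
Baudier \cite{Bau07} replaced the finite trees by a single space,
the infinite rooted tree $T_\infty$ in which every vertex has two
children.

\subsection{Hyperbolic groups as test-spaces}

Ostrovskii showed that groups which are hyperbolic in the sense of
Gromov \cite{Gro87} can play the role of $T_\infty$. The aim of this
note is to give a simpler proof of his result.

\begin{theorem}[\cite{Ost14}]\label{T:main}
Let $G$ be a word hyperbolic group, with the word metric of a finite
generating set, and let $X$ be a Banach space.

{\rm (a)} If $X$ is not superreflexive, then there is a bilipschitz
embedding of $G$ into $X$.

{\rm (b)} If $X$ is superreflexive, $G$ is infinite, and no subgroup
of finite index in $G$ is isomorphic to $\mathbb Z$, then there is
no such embedding.
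\end{theorem}

The proof of (a) in \cite{Ost14}, which is also the one described in
the survey \cite{Ost14s}, rests on the theorem of Buyalo,
Dranishnikov, and Schroeder \cite{BDS07} that $G$ embeds
quasi-isometrically into a finite product of binary trees. Finite
pieces of this product are embedded into $X$ by Bourgain's theorem,
the finite determination theorem of \cite{Ost12} gives an embedding
of the whole product, and a perturbation makes the resulting map of
$G$ bilipschitz. The proof of (b) uses a quasiconvex free subgroup
of $G$.

We use none of these results. Apart from Theorem \ref{T:James}, we
need only two standard forms of the definition of hyperbolicity.

The idea for (a) is the following. We color $G$ so that each color
class is sparse. Given a color, we walk from a point towards the
identity, and jump to a vertex of this color whenever one is nearby.
Walks which start at adjacent points stay close. Hence, when one of
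them comes {\it very} near to a vertex of the color, both jump to
it, and they coincide from then on. We record only these very near
approaches. Adjacent points then have almost the same records, while
every step is recorded for some color. The embedding is the sum of
James vectors indexed by the records. The details are in Section
\ref{S:a}.

Part (b) is proved in Section \ref{S:b}. The pigeonhole principle
gives one tripod in $G$, and translates of this tripod form a copy
of $T_\infty$.

\subsection{Relation to earlier constructions}

Using one tree for each color is the scheme of \cite{BDS07} and of
the earlier, easier embeddings into products of trees of infinite
degree \cite{BS05,Buy05} (see also \cite{NPSS06}). There the trees
are built from nested coverings of the boundary at infinity. The
boundary is also used for the random trees of Gartland \cite{Gar25}
and for the Markov chain of Gartland and Zheng \cite{GZ26}. In our
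proof Definition \ref{D:parent} and Lemma \ref{L:marks} take the
place of this theory, and they are the main contribution of the
note. They do not recover \cite{BDS07}, where the trees are binary
and their number is optimal.

Several ingredients are borrowed. Coloring by sparse classes goes
back to Assouad \cite{Ass83}. Our choice of parents is similar in
spirit to the adjacent dyadic systems of Hyt\"onen and Kairema
\cite{HK12}. Moving towards a base point in long steps, so that thin
triangles absorb the error made at each step, is the mechanism of
Mineyev's averaging construction \cite{Min01}. Summing
lexicographically ordered James vectors over ancestors is Bourgain's
idea \cite{Bou86}. Its combination with Mazur's method and dyadic
scales comes from \cite{Bau07} (see also \cite{BKL10,Ost14}). In
part (b), the estimate for broken geodesics is the standard
local-to-global argument for hyperbolic spaces. Lemma \ref{L:Klo}
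and Proposition \ref{P:spheres} are known, and we include their
short proofs to keep the note self-contained.

\subsection{Notation}

Let $d$ be the left-invariant word metric of $G$, let $e$ be the
identity, and put $|x|=d(e,x)$. We write $B_r$ and $S_r$ for the
closed ball and the sphere of radius $r$ about $e$, and $\#A$ for
the cardinality of $A$. The Gromov product is
\[(x|y)_w=\tfrac12\big(d(w,x)+d(w,y)-d(x,y)\big).\]
Since $G$ is hyperbolic, we can fix an integer $\delta\ge1$ with the
following two properties \cite[III.H.1.17 and III.H.1.22]{BH99}.

\begin{itemize}
\item[{\bf (H1)}] If $u$ and $u'$ lie on geodesics from $e$ to $x$
and from $e$ to $y$, respectively, and $|u|=|u'|\le(x|y)_e$, then
$d(u,u')\le\delta$.

\item[{\bf (H2)}] $(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta$ for all
$x,y,z,w\in G$.
\end{itemize}

\section{Embedding of hyperbolic groups into
nonsuperreflexive spaces}\label{S:a}

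\begin{proof}[Proof of Theorem \ref{T:main} {\rm (a)}]
Split $G$ into the finite {\it layers}
\[G_k=\{x\in G:\ 3\delta k\le|x|<3\delta(k+1)\},\qquad k\ge0.\]
For $x\in G_k$, $k\ge1$, choose a geodesic from $e$ to $x$, and let
$\pi x\in G_{k-1}$ be its vertex with $|\pi x|=3\delta(k-1)$. For
$x,y\in G_k$, $k\ge1$, we have
\begin{equation}\label{E:contract}
d(x,y)\le6\delta\quad\Longrightarrow\quad d(\pi x,\pi y)\le\delta,
\end{equation}
because in this case $(x|y)_e\ge3\delta k-3\delta$ and (H1) applies.
This is the only use of hyperbolicity in part (a).

Let $N=\#B_{4\delta}$. Color the elements of $G$ one after another
with colors $1,\dots,N$, so that distinct elements at distance at
most $4\delta$ get different colors. This is possible since at most
$N-1$ colors are forbidden at each step.

\begin{definition}\label{D:parent}
Let $c$ be a color and $x\in G_k$, $k\ge1$. At most one element of
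$G_{k-1}$ has color $c$ and lies within distance $2\delta$ of
$\pi x$. The {\it $c$-parent} $p_cx$ is this element if it exists,
and is $\pi x$ otherwise. We call $x$ {\it $c$-marked} if this
element exists and lies within distance $\delta$ of $\pi x$. The
elements of $G_0$ have no parents and are $c$-marked for every $c$.

The {\it $c$-ancestors} of $x\in G_n$ are the points
$x^c_k=p_c^{\,n-k}x\in G_k$, $0\le k\le n$; they include $x$ itself.
Let $A_c(x)$ be the set of $c$-marked $c$-ancestors of $x$.
\end{definition}

Note that $d(p_cx,\pi x)\le2\delta$, and so $d(p_cx,x)\le8\delta$.

\begin{lemma}\label{L:marks}
{\bf (1)} If $d(x,y)=1$, then
$\#\big(A_c(x)\triangle A_c(y)\big)\le3$ for every color $c$.

{\bf (2)} If $x\in G_n$ and $0\le k\le n$, then $x^c_k\in A_c(x)$
for some color $c$.
\end{lemma}

\begin{proof}
(1) We first show, by induction on $k$, that
$\#(A_c(x)\triangle A_c(y))\le2$ whenever $x,y\in G_k$ and
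$d(x,y)\le6\delta$. This is clear for $k=0$. For $k\ge1$ we have
$d(\pi x,\pi y)\le\delta$ by \eqref{E:contract}. If $x$ or $y$ is
$c$-marked, then some element of $G_{k-1}$ of color $c$ lies within
$2\delta$ of both $\pi x$ and $\pi y$. Hence $p_cx=p_cy$, and
$A_c(x)\triangle A_c(y)\subset\{x,y\}$. If neither is $c$-marked,
then $A_c(x)=A_c(p_cx)$ and $A_c(y)=A_c(p_cy)$. Since
$d(p_cx,p_cy)\le5\delta$, the induction hypothesis applies.

This covers adjacent points of the same layer. If $x\in G_k$ is
adjacent to $y\in G_{k-1}$, then $|x|=3\delta k$, so
$d(p_cx,y)\le2\delta+3\delta+1\le6\delta$. Thus $A_c(p_cx)$ differs
from $A_c(y)$ in at most two elements, and it differs from $A_c(x)$
in at most one.

(2) Put $x_k=\pi^{n-k}x$ and let $c$ be any color. If $k\ge1$ and
$d(x^c_k,x_k)\le3\delta$, then \eqref{E:contract} gives
\begin{equation}\label{E:shadow}
d(\pi x^c_k,x_{k-1})\le\delta,
\end{equation}
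and therefore $d(x^c_{k-1},x_{k-1})\le3\delta$. As $x^c_n=x_n$, it
follows that \eqref{E:shadow} holds for all $1\le k\le n$ and all
$c$. So $x^c_k$ is $c$-marked when $c$ is the color of $x_{k-1}$.
For $k=0$ any color will do.
\end{proof}

Next we choose the vectors from which the embedding is built.

\begin{lemma}\label{L:vectors}
Let $X$ be nonsuperreflexive, and let $I$ be a disjoint union of
finite linearly ordered sets $I_0,I_1,\dots$. There are vectors
$\{v_i\}_{i\in I}$ in the unit ball of $X$ such that
\[\Big|\sum_{i\in J}\alpha_i\Big|\le
16\,\Big\|\sum_{i\in I}\alpha_iv_i\Big\|\]
whenever $J$ is an interval of one of the sets $I_j$ and
$\{\alpha_i\}$ is a finitely supported family of reals.
\end{lemma}

\begin{proof}
We choose the vectors together with closed subspaces
$X=X_0\supset X_1\supset\dots$ of finite codimension. Such subspaces
are nonsuperreflexive, since the $\ell_2$-sum of a uniformly convex
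space and a Euclidean space is uniformly convex. Given $X_j$, let
$\{v_i\}_{i\in I_j}$ be a James sequence in $X_j$, listed in the
order of $I_j$. Let $E_j$ be the span of all vectors chosen so far.
Take a finite $\frac12$-net in the unit sphere of $E_j$ and, for
each point of the net, a functional of norm $1$ which equals $1$ at
this point. Let $X_{j+1}$ be the intersection of $X_j$ with the
kernels of these functionals. Then $\|y\|\le2\|y+y'\|$ for
$y\in E_j$ and $y'\in X_{j+1}$.

Put $z_j=\sum_{i\in I_j}\alpha_iv_i$ and $z=\sum_jz_j$. We get
$\|z_0+\dots+z_j\|\le2\|z\|$ for all $j$, and hence
$\|z_j\|\le4\|z\|$. Suppose that $J$ occupies the positions
$s,\dots,t$ in $I_j$. With the functionals of Theorem \ref{T:James}
for this sequence (and $f_{t+1}=0$ if $t=\#I_j$), we have
\[\Big|\sum_{i\in J}\alpha_i\Big|=2\,|(f_s-f_{t+1})(z_j)|
\le4\|z_j\|\le16\|z\|.\qedhere\]
\end{proof}

We apply the lemma to $I=\{1,\dots,N\}\times G$. Fix a linear order
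on $G$. Encode a pair $(c,x)$, $x\in G_n$, by the word
$(c,x^c_0,\dots,x^c_n)$, and order $I$ as these words are ordered in
a dictionary. Each set
\[J(c,w)=\{(c,u):\ w\text{ is a $c$-ancestor of }u\}\]
is an interval of $I$, since it consists of the pairs whose words
begin with the word of $(c,w)$. Let $I_j$, with the induced order,
consist of the pairs $(c,x)$ with $x\in G_k$ and
$2^j\le k+1<2^{j+1}$. The embedding is
\begin{equation}\label{E:F}
F(x)=\sum_{c=1}^N\ \sum_{u\in A_c(x)}v_{(c,u)}.
\end{equation}
By Lemma \ref{L:marks} (1), the images of adjacent points are at
distance at most $3N$. So $F$ is $3N$-Lipschitz.
\medskip

For the lower estimate let $x\ne y$, $|y|\le|x|$, and $x\in G_n$.
Let $m\in\{0,\dots,n\}$ be least such that, for every color $c$, the
point $x^c_m$ is not a $c$-ancestor of $y$. (The number $n$ has this
property.) Put $\ell=n-m+1$. Then
\begin{equation}\label{E:ell}
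d(x,y)\le16\delta\ell.
\end{equation}
Indeed, if $m=0$, then $d(x,y)\le|x|+|y|\le6\delta\ell$. If $m\ge1$,
then for some $c$ the points $x$ and $y$ have a common $c$-ancestor
in $G_{m-1}$. Each of them reaches it in at most $\ell$ steps of
length at most $8\delta$.

There are at least $\ell/2$ integers $k$ with
$\frac{m+n}2\le k\le n$. For each of them Lemma \ref{L:marks} (2)
provides a pair $(c,x^c_k)$ with $x^c_k\in A_c(x)$. Since
$\frac{n+1}2<k+1\le n+1$, these pairs lie in at most two of the sets
$I_j$. So at least $\ell/(4N)$ of them have the same color $c$ and
lie in the same $I_j$. As $k\ge m$, they belong to the interval
$J=J(c,x^c_m)\cap I_j$ of $I_j$. On the other hand, no term of
$F(y)$ has its index in $J$, because $x^c_m$ is not a $c$-ancestor
of $y$. Thus the coefficients of $F(x)-F(y)$ indexed by $J$ add up
to at least $\ell/(4N)$. By Lemma \ref{L:vectors} and \eqref{E:ell},
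\[\|F(x)-F(y)\|\ge\frac{\ell}{64N}\ge
\frac{d(x,y)}{1024\,\delta N}.\qedhere\]
\end{proof}

\begin{remark}
The group structure was not used. The proof applies to the vertex
set of any connected graph which satisfies (H1) for some base vertex
and whose balls of radius $4\delta$ have at most $N$ vertices. The
distortion of \eqref{E:F} is at most $3072\,\delta N^2$.
\end{remark}

\section{Nonelementary hyperbolic groups do not embed into
superreflexive spaces}\label{S:b}

\begin{proof}[Proof of Theorem \ref{T:main} {\rm (b)}]
We construct a bilipschitz embedding of $T_\infty$ into $G$,
starting with a single tripod. Put $R=7\delta$. The cardinalities of
spheres in $G$ are unbounded (Proposition \ref{P:spheres} below), so
$\#S_n>\#S_R\cdot\#B_{2R}$ for some $n\ge R$. Every point of $S_n$
is at distance $n-R$ from some point of $S_R$, and so more than
$\#B_{2R}$ of them are at this distance from the same point. Among
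these there are $x,y$ with $2R<d(x,y)\le2(n-R)$. Hence
$m=\lfloor(x|y)_e\rfloor$ satisfies
\[R\le m\le n-R,\qquad d(x,y)\ge2(n-m)-1.\]
Let $z$ be the vertex with $|z|=m$ on a geodesic from $e$ to $x$.
Then $d(z,x)=n-m$, and $n-m\le d(z,y)\le n-m+\delta$ by (H1). So
$e,x,y$ are at distance at least $R$ from $z$, and
\[(e|x)_z=0,\qquad(e|y)_z\le\frac\delta2,\qquad
(x|y)_z\le\frac{\delta+1}2\le\delta.\]
Put $a_1=z^{-1}$, $a_2=z^{-1}x$, $a_3=z^{-1}y$, and $C=\max_i|a_i|$.
By left invariance, $R\le d(g,ga_i)\le C$ and
$(ga_i|ga_j)_g\le\delta$ for all $g\in G$ and $i\ne j$. By (H2), for
any $g,h\in G$ at most one index $i$ satisfies $(h|ga_i)_g>2\delta$.

We map the root of $T_\infty$ to $e$ and its children to $a_1$ and
$a_2$. If a vertex has been mapped to $g$ and its parent to $h$, we
map its children to two distinct points $ga_i$ with
$(h|ga_i)_g\le2\delta$. The images $g_0,\dots,g_t$ of the
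consecutive vertices of any geodesic of $T_\infty$ then satisfy
\[7\delta\le d(g_i,g_{i+1})\le C,\qquad
(g_{i-1}|g_{i+1})_{g_i}\le2\delta.\]
We claim that $(g_0|g_{i+1})_{g_i}\le3\delta$ for $0\le i<t$. For
$i=0$ this product is $0$. If the claim holds for $i-1$, then
\[(g_{i-1}|g_0)_{g_i}=d(g_{i-1},g_i)-(g_0|g_i)_{g_{i-1}}
\ge4\delta.\]
So (H2) gives $2\delta\ge\min\{4\delta,(g_0|g_{i+1})_{g_i}\}-\delta$,
which proves the claim for $i$. It follows that
$d(g_0,g_{i+1})\ge d(g_0,g_i)+7\delta-6\delta$. Thus
$\delta t\le d(g_0,g_t)\le Ct$, and our map is bilipschitz.

It remains to apply the following result of Bourgain \cite{Bou86}.
The proof we give is Kloeckner's \cite{Klo14}.

\begin{lemma}\label{L:Klo}
There is no bilipschitz embedding of $T_\infty$ into a uniformly
convex Banach space $X$.
\end{lemma}

\begin{proof}
Otherwise, after scaling, there is a noncontracting $D$-Lipschitz
map of $T_\infty$ into $X$. By uniform convexity there is
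$\eta\in(0,1)$ such that $\|a\|,\|b\|\le\lambda\le D$ and
$\|a-b\|\ge1$ imply $\|a+b\|\le2(1-\eta)\lambda$.

Let $f:T_\infty\to X$ be noncontracting and $\lambda$-Lipschitz,
$\lambda\le D$. Let $v$ be a child of $u$, and let $w_1,w_2$ be the
children of $v$. The two vectors $f(w_i)-f(v)$ are at distance at
least $2$ from each other, so one of them is at distance at least
$1$ from $f(v)-f(u)$. For this $i$ we have
$\|f(w_i)-f(u)\|\le2(1-\eta)\lambda$. Starting from the root, select
such a grandchild below each of the two children, and repeat this at
every selected vertex. The root and the selected vertices form a
copy of $T_\infty$ with all distances doubled. The restriction of
$f/2$ to this copy gives a noncontracting
$(1-\eta)\lambda$-Lipschitz map of $T_\infty$. Iterating, we obtain
a noncontracting map with Lipschitz constant less than $1$, which is
absurd.
\end{proof}

A superreflexive space has an equivalent uniformly convex norm. So
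it contains no bilipschitz copy of $T_\infty$, and hence none of $G$.
\end{proof}

We used the following elementary fact, a special case of Justin's
theorem \cite{Jus71} on groups of linear growth. It does not involve
hyperbolicity.

\begin{proposition}\label{P:spheres}
Let $G$ be an infinite finitely generated group with $\#S_n\le M$
for all $n$, where $M\in\mathbb N$. Then $G$ has a subgroup of
finite index isomorphic to $\mathbb Z$.
\end{proposition}

\begin{proof}
Order the generators and their inverses. Call a word {\it minimal}
if it is lexicographically first among the shortest words
representing the same element. Subwords of minimal words are
minimal, and there are exactly $\#S_n$ minimal words of length $n$.
By K\"onig's lemma there is an infinite word all of whose finite
subwords are minimal. Two of its first $M+1$ tails coincide, since
otherwise their initial segments of a large length $n$ would be
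$M+1$ distinct minimal words. So some tail is periodic, and its
period represents an element $g\ne e$ with $|g^k|=k|g|$ for all
$k\ge1$. In particular, $\langle g\rangle$ is isomorphic to
$\mathbb Z$.

The ball $B_n$ contains $hg^k$ whenever $|k|\le(n-|h|)/|g|$. So each
coset $h\langle g\rangle$ has at least $n/|g|$ elements in $B_n$ for
all large $n$. Since $\#B_n\le M(n+1)$, there are at most $M|g|$
cosets.
\end{proof}

\section{References}

\begingroup
\renewcommand{\section}[2]{}
\endgroup

\end{document}
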